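\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\G}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Level one bosonization in higher genus]
{A short proof of the level one bosonization of quantum current algebras
in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez, Pakuliak and Rubtsov which
realizes the quantum current algebra of an algebraic curve at level 1 by one
free field. The relations between the vertex operators are read from a single
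reordering formula, with no information on the zeros and poles of the
structure function. We also correct the ordering, the scalar factors and the
conditions on modules in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

The level 1 modules of $\widehat{\mathfrak{sl}}_2$ were expressed through
exponentials of an untwisted free field in the papers \cite{FK,Se}. This
construction was extended to quantum affine algebras in \cite{FJ}, and to the
centrally extended Yangian double in \cite{Kh,IK}. Deformations of lattice
vertex operators were later studied in the language of quantum vertex
algebras, see \cite{JKLT}.

The papers \cite{ER97,ER99} attached a quantum current algebra $U_\hbar(\G)$
to $\mathfrak{sl}_2$ and a curve with a meromorphic differential. Its
relations depend on a function $q(z,w)$ and on a shift operator $D$.
Level 1 representations of this algebra were found by Enriquez, Pakuliak and
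Rubtsov \cite[Theorem 4.1]{EPR}, and theirs is the only proof known to us.
It starts from a factorization $q(z,w)=i(z,w)(z-Dw)/(Dz-w)$, where $i$ has no
singularity on the diagonal. The commutators of the free fields are then cut
into four parts, according to the signs of the exponents of $z$ and $w$.
Since $D$ does not respect this cut, the parts acquire correction terms, and
one must verify that these recombine into $i(z,w)$.

In this paper we avoid both the factorization and the recombination. The
commutator of the fields $a(z)$ and $b(w)$ which enter the currents $e$ and
$f$ can be written with the shift acting on $z$ alone. We therefore cut it in
the variable $w$ alone. In terms of operators, one vertex operator is kept
whole and is placed between the two halves of the other. No correction terms
appear, and the $ee$, $ff$ and $ef$ relations all come from the same formula
(\ref{move}). The only identity for $q$ that we need is the linear identity
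(\ref{sym}), which is immediate from the definition. As a by-product, the
$ee$ and $ff$ relations hold without their regularizing factors.

The Heisenberg algebra and the fields $a,b$ are those of \cite{EPR}. We also
take from that paper the use of antisymmetry to fix a constant of
integration, the partial fraction expansion in the $ef$ relation, and the
idea of absorbing scalars into the Cartan currents. The rules for commuting
exponentials are the usual ones, as in \cite{FK}. The statement printed in
\cite{EPR} cannot be taken literally: the order of the exponentials, the
scalar factors and the conditions on modules need corrections. We prove the
corrected statement, for the same geometric data as in \cite{EPR}.

Section 2 introduces the function $q(z,w)$, and Section 3 the algebra
$U_\hbar(\G)$. The theorem and its proof occupy Section 4. Section 5, which
the proof does not use, contains examples and explains why each correction
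is needed.

\section{Formal kernels and the function $q(z,w)$}

\subsection{Notation}
We fix a compact connected Riemann surface, a point $s$ on it, and a
meromorphic differential $\omega$ with no zeros or poles away from $s$. This
is the setting of \cite[Section 4]{EPR}. In a local coordinate $z$ at $s$, put
$$
\cK=\CC((z)),\quad \omega=r_0(z)dz,\quad \br{f,g}=\res(fg\omega),\quad
\pa=r_0^{-1}d/dz .
$$
The functions regular away from $s$ form a $\pa$-stable Lagrangian subspace
$R\subset\cK$. Let $\La$ be a Lagrangian complement commensurable with
$\CC[[z]]$, and write $f=(f)_R+(f)_\La$. Let $(r^i)$, $(\la_i)$ be dual bases
of $R$ and $\La$; then $\la_i\to0$ in the $z$-adic topology.

Let $\hbar$ be a formal parameter. Assertions of finiteness or convergence,
such as ``$f$ is a Laurent series'', are meant modulo each power of $\hbar$.
The operators
$$
D=e^{\hbar\pa},\qquad P=\frac{1-D^{-1}}{\hbar\pa}=1+O(\hbar),\qquad
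T=\frac{D-D^{-1}}{\hbar\pa}=2+O(\hbar)
$$
act on $(\cK\oplus\CC\log z)[[\hbar]]$ and preserve $R[[\hbar]]$. We have
$(Df)(z)=f(Dz)$, the adjoint of $D$ is $D^{-1}$, and $T$ is self-adjoint.
A subscript, as in $D_z$, indicates the variable on which an operator acts.

For $f=\bar f\log z+\sum_nf_nz^n$ we put
$$
f_+=\sum_{n\geq0}f_nz^n,\qquad f_-=f-f_+,\qquad \ct f=f_0 .
$$
For $f\in\cK$, let $\pa^{-1}f\in\cK\oplus\CC\log z$ be the primitive with
zero constant term. Its coefficient of $\log z$ is $\br{f,1}$, and
$\pa^{-1}\pa+\ct=\id$.

\subsection{The kernels $\ell$ and $\delta$}
We expand $\log(z-w)$ and $1/(z-w)$ in nonnegative powers of $w$, and
$\log(w-z)$ and $1/(w-z)$ in nonnegative powers of $z$. Expressions such as
$\log(Dz-w)$ and $1/(w-Dz)$ are obtained from these by applying $D_z$. Set
$$
\ell(z,w)=\log(z-w)-\log(w-z),\qquad
\delta(z,w)=\frac1{r_0(w)}\Big(\frac1{z-w}+\frac1{w-z}\Big).
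$$
Then $\delta=\sum_i(r^i\otimes\la_i+\la_i\otimes r^i)$ is the reproducing
kernel of $\br{\ ,\ }$, and $\pa_z\ell=\delta=-\pa_w\ell$. Hence
$D_zD_w$ fixes $\ell$ and $\delta$.

A series with coefficients in a space $V$ is called \emph{regular} if it lies
in $V[[z,w]][z^{-1},w^{-1}]$. Such a series can be multiplied by elements of
both $\CC((z))((w))$ and $\CC((w))((z))$. In its product with $\delta(z,w)$,
resp.\ $\delta(z,D^{-1}w)$, it may be replaced by its value at $z=w$, resp.\
$z=D^{-1}w$.

\subsection{The function $q(z,w)$}
Choose $\tau\in R^{\otimes2}[[\hbar]]$ with
$\tau+\tau^{(21)}=-\sum_ir^i\otimes(T\la_i)_R$, where $(21)$ exchanges the
factors. Put $U\la=\br{\tau,\id\otimes\la}$ for $\la\in\La$, and
$$
L(z,w)=\hbar\sum_i((T+U)\la_i)(z)\,r^i(w)\in\hbar\,\CC((w))((z))[[\hbar]],
\qquad q=e^L .
$$
Thus $L=\hbar(\sum_iT\la_i\otimes r^i+\tau)$. As $T$ is self-adjoint and
preserves $R[[\hbar]]$, we have
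$\sum_ir^i\otimes(T\la_i)_\La=\sum_iTr^i\otimes\la_i$. So the condition on
$\tau$ gives
\begin{equation}\label{sym}
L(z,w)+L(w,z)=\hbar T_z\delta=(D_z-D_z^{-1})\ell .
\end{equation}

\section{The quantum current algebra of a curve}

The algebra $U_\hbar(\G)$ has a central generator $K$ and generators
$h^+[r]$, $h^-[\la]$, $e[\eps]$, $f[\eps]$, depending linearly on $r\in R$,
$\la\in\La$, $\eps\in\cK$. The currents $e(z)$, $f(z)$ are determined by
$\br{e,\eps}=e[\eps]$, $\br{f,\eps}=f[\eps]$, and the Cartan currents are
$$
K^+(z)=\exp\Big(\hbar\sum_ih^+[r^i]\,((T+U)\la_i)(z)\Big),\qquad
K^-(z)=\exp\Big(\hbar\sum_ih^-[\la_i]\,r^i(z)\Big).
$$
With $(x,y)=xyx^{-1}y^{-1}$, the relations at level $K=1$ are
\begin{equation}\label{KK}
\begin{gathered}
(K^+(z),K^+(w))=1,\qquad (K^+(z),K^-(w))=q(z,w)/q(z,D^{-1}w),\\
(K^-(z),K^-(w))=q(D^{-1}z,D^{-1}w)/q(z,w),
\end{gathered}
\end{equation}
\begin{equation}\label{Kx}
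\begin{aligned}
K^+(z)e(w)K^+(z)^{-1}&=q(z,w)e(w),\\
K^-(z)e(w)K^-(z)^{-1}&=q(w,D^{-1}z)e(w),\\
K^+(z)f(w)K^+(z)^{-1}&=q(z,w)^{-1}f(w),\\
K^-(z)f(w)K^-(z)^{-1}&=q(w,z)^{-1}f(w),
\end{aligned}
\end{equation}
\begin{equation}\label{xx}
\begin{aligned}
\big(e(z)e(w)-q(z,w)e(w)e(z)\big)\gamma(z,w)&=0,\\
\big(f(z)f(w)-q(w,z)f(w)f(z)\big)\gamma(w,z)&=0,
\end{aligned}
\end{equation}
\begin{equation}\label{ef}
[e(z),f(w)]=\frac1\hbar\Big(\delta(z,w)K^+(z)
-\delta(z,D^{-1}w)K^-(w)^{-1}\Big).
\end{equation}
In (\ref{xx}), $\gamma$ is any regular scalar series with $\gamma(Dw,w)=0$.
This condition will play no role, since we obtain (\ref{xx}) with $\gamma=1$.

\section{Basic representations of $U_\hbar(\G)$}

\subsection{The free field}
The Heisenberg algebra $H$ has generators $c$ and $A[\eps]$, the latter
linear in $\eps\in\cK$. For $r,r'\in R$ and $\la,\la'\in\La$, their brackets are
\begin{gather*}
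[A[r],A[r']]=0,\qquad [A[r],A[\la]]=\hbar^{-1}\br{(1-D^{-1})r,\la},\\
[A[\la],A[\la']]=\hbar^{-2}\br{(D_z^{-1}D_w^{-1}-1)L,\la\otimes\la'},\\
[A[r],c]=\ct Pr,\qquad [A[\la],c]=\ct P(T+U)((D\la)_\La).
\end{gather*}
In particular, $A[1]$ commutes with every $A[\eps]$, and $[A[1],c]=1$. The
series $(D_z^{-1}D_w^{-1}-1)L$ is antisymmetric by (\ref{sym}). It is
orthogonal to $R$ in the second variable, hence in both. So for the series
$$
A_R(z)=\sum_iA[r^i]\,((T+U)\la_i)(z),\qquad A_\La(z)=\sum_iA[\la_i]\,r^i(z)
$$
(whose coefficients are summed inside the symbol $A[\ ]$) the relations read
\begin{equation}\label{AA}
\begin{gathered}
{}[A_R(z),A_R(w)]=0,\qquad
\hbar^2[A_R(z),A_\La(w)]=(1-D_w^{-1})L(z,w),\\
\hbar^2[A_\La(z),A_\La(w)]=(D_z^{-1}D_w^{-1}-1)L(z,w)
=(1-D_z^{-1}D_w^{-1})L(w,z),\\
\hbar[A_R(z),c]=\ct_wP_wL(z,w),\qquad
\hbar[A_\La(z),c]=\ct_wP_wL(w,D^{-1}z).
\end{gathered}
\end{equation}
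Define
$$
a=c+P^{-1}\pa^{-1}(A_R+A_\La),\qquad b=a-\hbar A_R .
$$
Then
\begin{equation}\label{diff}
(1-D^{-1})a=\hbar(A_R+A_\La),\qquad D^{-1}a-b=-\hbar A_\La .
\end{equation}
In both $a$ and $b$ the constant term is $c+O(\hbar)$, and the coefficient of
$\log z$ is $\br{A_R+A_\La,1}=2A[1]$.

\subsection{Modules and vertex operators}
As usual for lattice vertex operators, $c$ acts only through its exponential.
Thus an \emph{$H$-module} is a topologically free $\CC[[\hbar]]$-module $V$
with operators $A[\eps]$ having the above brackets, and an invertible operator
$e^c$ such that $[A[\eps],e^c]=[A[\eps],c]\,e^c$. We call $V$
\emph{topological} if
\begin{enumerate}
\item[(i)] for each $\psi\in V$, $A[\eps]\psi\to0$ $\hbar$-adically as
$\eps\to0$ in $\cK$;
\item[(ii)] the operator $\sum_{n<0}a_nz^n$ is locally nilpotent on
$(V/\hbar V)[z^{\pm1}]$.
\end{enumerate}
Condition (i) makes $a(z)\psi$ a Laurent series, up to the logarithmic term,
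and (ii) says that the exponential series of its polar part terminates.

Operators will always be considered on the quotients $V/\hbar^kV$, which we
again denote by $V$. Suppose that $2A[1]$ is diagonalizable on them, with
integer eigenvalues. The exponentials we need are defined as follows.

The series $A_R(z)$ lies in $\End(V)((z))$. By (i), $A_\La(z)$ is a
$\cK$-linear operator on the algebraic tensor product
$V\otimes\cK\subset V((z))$. This defines $e^{\pm\hbar A_R}$ and
$e^{\pm\hbar A_\La}$. Next let $x$ be $a$ or $-b$, and write
$x_+=\pm c+x'$, $x_-=\pm2A[1]\log z+x''$. The constant term of $x'$ is
divisible by $\hbar$. The operator $x''$ is locally nilpotent modulo $\hbar$
by (ii), hence also modulo $\hbar^k$. We put
$$
e^{x_+}=e^{\pm c}e^{x'}e^{-[\pm c,x']/2}\in\End(V)[[z]],\qquad
e^{x_-}=z^{\pm2A[1]}e^{x''}:V\to V[z^{\pm1}],
$$
$$
\Gamma_x(z)=e^{x_+(z)}e^{x_-(z)}:V\to V((z)).
$$
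The commutators of all these exponents are scalar series, so we have the
standard rules
\begin{equation}\label{BCH}
e^Xe^Y=e^{[X,Y]}e^Ye^X,\qquad e^Xe^Y=e^{[X,Y]/2}e^{X+Y}.
\end{equation}
The second rule will only be used when $c$ cancels from $X+Y$ or is absent,
and the three exponentials act on a common space.

\subsection{The scalar factors and the theorem}
Let the indices $++$ and $--$ refer to the splitting $f=f_++f_-$ in both
variables. Set
$$
\phi(z,w)=\tfrac12\big(\log(Dz-w)\big)_{++}+\tfrac12\big(\log(w-Dz)\big)_{--},
\qquad \kappa=\hbar\sum_i((T+U)\la_i)_-\,r^i .
$$
The series $\phi$ is regular and divisible by $\hbar$, and the sum defining
$\kappa$ is finite. Hence
$$
\alpha(z)=\phi(z,z),\qquad
\beta(z)=\phi(D^{-1}z,z)+\tfrac12(1-D^{-1})\kappa(z)
$$
belong to $\hbar\cK[[\hbar]]$. Since $(T+U)\la\equiv2\la$ modulo $R$ and
$\hbar$, we have
\begin{equation}\label{sum}
\cK[[\hbar]]=(T+U)\La[[\hbar]]\oplus R[[\hbar]] .
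\end{equation}
Write $\alpha-\beta=\hbar(T+U)\mu+\hbar\nu$ with $\mu\in\La[[\hbar]]$,
$\nu\in R[[\hbar]]$, and put
$$
u_R=e^{\hbar(T+U)\mu},\qquad u_\La=e^{\hbar\nu},\qquad
v=\frac{Dz-z}\hbar,\qquad v'=\frac{u_R\,e^{-\alpha}}{r_0}.
$$

\begin{thm}\label{main}
Let $V$ be a topological $H$-module on which $A[1]$ is diagonalizable with
eigenvalues in $\ZZ$, or more generally in $\frac12\ZZ$. Then
$$
K\mapsto1,\qquad K^+(z)\mapsto u_R(z)e^{\hbar A_R(z)},\qquad
K^-(z)\mapsto u_\La(z)e^{\hbar A_\La(z)},
$$
$$
e(z)\mapsto E(z)=v(z)e^{a_+(z)}e^{a_-(z)},\qquad
f(z)\mapsto F(z)=v'(z)e^{-b_+(z)}e^{-b_-(z)}
$$
defines an action of $U_\hbar(\G)$ on $V$, in which (\ref{xx}) holds even for
$\gamma=1$. This gives a functor from such $H$-modules to
$U_\hbar(\G)$-modules of level 1.
\end{thm}

\begin{proof}
The formulas for $K^\pm$ amount to $h^+[r]\mapsto A[r]+\br{\mu,r}$ and
$h^-[\la]\mapsto A[\la]+\br{\nu,\la}$. Relations (\ref{KK}) follow by
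exponentiating (\ref{AA}).

\smallskip
\emph{Brackets in $H$.} Let $(X(z),M(z,w))$ be one of the two pairs
$$
(\hbar A_R(z),\,L(z,w)),\qquad (\hbar A_\La(z),\,L(w,D^{-1}z)).
$$
In both cases (\ref{AA}) gives
$$
[X(z),A_R(w)+A_\La(w)]=\hbar^{-1}(1-D_w^{-1})M=\pa_wP_wM,\qquad
[X(z),c]=\ct_wP_wM .
$$
Since $Pa=c+\pa^{-1}(A_R+A_\La)$ and $\pa^{-1}\pa+\ct=\id$, we get
$[X(z),a(w)]=M$. Together with $b=a-\hbar A_R$, this yields
\begin{equation}\label{Aa}
\begin{aligned}
\hbar[A_R(z),a(w)]&=L(z,w),&\qquad \hbar[A_\La(z),a(w)]&=L(w,D^{-1}z),\\
\hbar[A_R(z),b(w)]&=L(z,w),&\qquad \hbar[A_\La(z),b(w)]&=L(w,z).
\end{aligned}
\end{equation}
Exponentiating, we obtain (\ref{Kx}).

Put $S=(1+D_z)\ell$. We claim that
\begin{equation}\label{ab}
\begin{gathered}
{}[a(z),b(w)]=S,\\
[a(z),a(w)]=S-L(w,z),\qquad [b(z),b(w)]=S-L(z,w).
\end{gathered}
\end{equation}
Indeed, by (\ref{diff}), (\ref{Aa}) and (\ref{sym}),
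$$
(1-D_z^{-1})[a(z),b(w)]=L(z,w)+L(w,z)=(1-D_z^{-1})S .
$$
The operator $1-D^{-1}=\hbar P\pa$ kills only constants, so
$[a(z),b(w)]=S+g(w)$ for some series $g$. By (\ref{Aa}), the other two
formulas hold with the same extra term $g(w)$. Now $[a(z),a(w)]$ is
antisymmetric, and so is $S-L(w,z)$, by (\ref{sym}) and
$S(z,w)+S(w,z)=(D_z-D_z^{-1})\ell$. Thus $g(z)+g(w)=0$, so $g=0$.

\smallskip
\emph{The reordering formula.} For $x,y\in\{a,-b\}$, consider
$$
N(z,w)=e^{y_+(w)}\,\Gamma_x(z)\,e^{y_-(w)} .
$$
It takes every vector to a regular series, because the right factor produces
a Laurent polynomial in $w$ and the left factor is a power series in $w$.
Moving $\Gamma_x(z)$ through one of these two factors by (\ref{BCH}), we find
\begin{equation}\label{move}
\Gamma_x(z)\Gamma_y(w)=e^{[x(z),y(w)]^+}N,\qquad
\Gamma_y(w)\Gamma_x(z)=e^{-[x(z),y(w)]^-}N .
\end{equation}
Here the upper indices $\pm$ denote the splitting in the variable $w$ only.
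This splitting commutes with $D_z$, so
\begin{equation}\label{Spm}
S^+=\log(z-w)+\log(Dz-w),\qquad -S^-=\log(w-z)+\log(w-Dz).
\end{equation}
In particular, $e^{S^+}$ and $e^{-S^-}$ are the same regular series
$p=(z-w)(Dz-w)$.

\smallskip
\emph{Relations (\ref{xx}).} Take $x=y=a$ and $M=L(w,z)$, or $x=y=-b$ and
$M=L(z,w)$. By (\ref{ab}) and (\ref{move}),
$$
\Gamma_x(z)\Gamma_x(w)=e^{-M^+}pN,\qquad \Gamma_x(w)\Gamma_x(z)=e^{M^-}pN .
$$
In the first case $M\in\CC((z))((w))[[\hbar]]$, so $M^-$ is regular. In the
second case $M\in\CC((w))((z))[[\hbar]]$, so $M^+$ is regular. Thus one of the
two products is regular, hence so is the other by exchange of the variables,
and
$$
\Gamma_x(w)\Gamma_x(z)=e^M\,\Gamma_x(z)\Gamma_x(w).
$$
After exchanging $z$ and $w$, this is (\ref{xx}) with $\gamma=1$.

\smallskip
\emph{Relation (\ref{ef}).} Take $x=a$, $y=-b$. Then (\ref{move}) gives
$[\Gamma_a(z),\Gamma_{-b}(w)]=(e^{-S^+}-e^{S^-})N$. By (\ref{Spm}),
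$$
(Dz-z)(e^{-S^+}-e^{S^-})
=\frac1{z-w}-\frac1{Dz-w}+\frac1{w-z}-\frac1{w-Dz}
=r_0(w)(1-D_z)\delta .
$$
Therefore
\begin{equation}\label{EF}
\hbar[E(z),F(w)]=r_0(w)v'(w)\Big(\delta(z,w)N(w,w)
-\delta(z,D^{-1}w)N(D^{-1}w,w)\Big).
\end{equation}
It remains to find the two values of $N$. By (\ref{ab}) we have
$[a_+(z),b_+(w)]-[a_-(z),b_-(w)]=S_{++}-S_{--}=2\phi$, so (\ref{BCH}) gives
$$
N(z,w)=e^{\phi(z,w)}\,e^{a_+(z)-b_+(w)}\,e^{a_-(z)-b_-(w)} .
$$
The coefficients of $a-b=\hbar A_R$ commute, whence
$N(w,w)=e^{\alpha(w)}e^{\hbar A_R(w)}$.

At $z=D^{-1}w$ the two operator exponents become
$$
X=a_+(D^{-1}w)-b_+(w),\qquad Y=a_-(D^{-1}w)-b_-(w),
$$
and $X+Y=-\hbar A_\La(w)$ by (\ref{diff}). Both $Y$ and $X+Y$ are
$\cK$-linear operators on $V\otimes\cK$ divisible by $\hbar$. Hence so is $X$,
and (\ref{BCH}) applies. The right column of (\ref{Aa}) gives
$$
\hbar[A_\La(w),b_-(w)]=\kappa(w),\qquad
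\hbar[A_\La(w),a_-(D^{-1}w)]=\kappa(D^{-1}w).
$$
So $[X,Y]=-\hbar[A_\La(w),Y]=(1-D^{-1})\kappa(w)$, and
$N(D^{-1}w,w)=e^{\beta(w)}e^{-\hbar A_\La(w)}$.

By the choice of the scalar factors, $r_0v'e^\alpha=u_R$ and
$r_0v'e^\beta=u_\La^{-1}$. Thus (\ref{EF}) is (\ref{ef}) multiplied by
$\hbar$. It holds modulo every power of $\hbar$ and the module is
topologically free, so (\ref{ef}) follows.

Finally, a morphism of $H$-modules commutes with the $A[\eps]$ and with
$e^{\pm c}$, hence with all the currents. So the construction is a functor.
\end{proof}

\section{Examples. Theorem \ref{main} versus the original statement}

\subsection{The case $g=0$}
Let $\omega=d(1/z)$ on $\CC P^1$. Then $R=\CC[z^{-1}]$ and
$Dz=z/(1+\hbar z)$, and we may take $\La=z\CC[[z]]$, $\tau=0$. We find
$\kappa=0$ and $\phi=\frac12\log\frac{1-\hbar w}{1+\hbar z}$, so that
$$
u_R=(1-\hbar^2z^2)^{-1/2},\qquad u_\La=1,\qquad
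v=-\frac{z^2}{1+\hbar z},\qquad v'=-\frac{z^2}{1-\hbar z}.
$$

\subsection{Fock modules in any genus}\label{fock}
We check that nonzero modules as in Theorem \ref{main} always exist. Let
$\mathcal F=\bigoplus_m\CC[t_1,t_2,\dots]e^{mc_0}$, where $m$ runs over $\ZZ$
or over $\frac12+\ZZ$, and let $\hat m$ act by $m$ on the $m$th summand. The
classical free field
$$
\varphi(z)=c_0+2\hat m\log z+\sum_{n>0}\Big(t_nz^n-\frac2n\,z^{-n}
\frac{\pa}{\pa t_n}\Big)
$$
satisfies $[\varphi(z),\varphi(w)]=2\ell$. The operators
$h_i=\frac12\br{\pa\varphi,r^i}$ commute with each other, and
$[h_i,\varphi(w)]=r^i(w)$.

By (\ref{ab}), $\Delta=[a(z),a(w)]-2\ell$ equals $(D_z-1)\ell-L(w,z)$. This
kernel is antisymmetric, divisible by $\hbar$, and orthogonal to $R\otimes R$.
Put $\Delta_i=\br{\Delta,\id\otimes\la_i}$ and
$\xi_i=(\Delta_i)_\La+\frac12(\Delta_i)_R$. Then $\xi_i\to0$ and
$\Delta=\sum_i(\xi_i\otimes r^i-r^i\otimes\xi_i)$. Hence the field
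$\tilde a=\varphi+\sum_ih_i\xi_i$ on $\mathcal F[[\hbar]]$ has the same
bracket with itself as $a$.

The generators of $H$ are recovered linearly from $a$: we have $c=\ct Pa$, and
$A_R$, $A_\La$ are the components of $\pa Pa$ along (\ref{sum}). The same
formulas applied to $\tilde a$ therefore make $\mathcal F[[\hbar]]$ an
$H$-module. Here $c=c_0+O(\hbar)$, and $e^c$ is defined from $e^{c_0}$ by
(\ref{BCH}). Condition (i) holds because $\xi_i\to0$, condition (ii) holds
because $\tilde a\equiv\varphi$ modulo $\hbar$, and $A[1]=\hat m$.

\subsection{The corrections}
The algebras $U_\hbar(\G)$ and $H$, the fields $a,b$ and their halves
$a_\pm,b_\pm$ are exactly those of \cite{EPR}, where $D$ is written $q^\pa$
and $\ct f$ is written $\br{f,\alpha_0}$. Theorem \ref{main} departs from the
statement in the arXiv version of that paper in the following points.

\smallskip
(a) \emph{The action of $c$.} If $c$ itself acted, then $[A[1],c]=1$ would
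prevent $A[1]$ from being diagonalizable on a nonzero module. So only
$e^{\pm c}$ can be required to act.

\smallskip
(b) \emph{Topological modules.} The printed condition is
$\br{A_R(z),z^n}\psi\to0$ as $n\to+\infty$. It holds automatically, since
$A_R(z)$ is a Laurent series. The continuity condition is needed for $A_\La$,
and this is our (i). Without (ii) the vertex operators need not be defined.
For example, replace $\tilde a$ by $\tilde a+1/z$ in \S\ref{fock}. Then (i)
still holds, but $E(z)$ acquires the factor $e^{1/z}$, and the coefficients of
$E(z)\psi$ become infinite sums.

\smallskip
(c) \emph{The order of the exponentials.} The printed order is
$e^{a_-}e^{a_+}$, and accordingly the printed version of (\ref{ab}) has
$-\ell$ in place of $\ell$. The sign, however, is fixed by
$[2A[1]\log z,c]=2\log z$. On a topological module, (\ref{ab}) gives
$$
e^{a_-(z)}e^{a_+(w)}\equiv(z-w)^2e^{a_+(w)}e^{a_-(z)}\pmod\hbar .
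$$
So the printed order would give $E\equiv0$ modulo $\hbar$, contrary to
(\ref{ef}).

\smallskip
(d) \emph{The scalar factors.} Our $\phi$ and $\alpha$ agree with those of
\cite{EPR}. There $2\phi$ is the sum of the $++$ and $--$ parts of
$$
\log(Dz-w)-\log(z-D^{-1}w)=\log(w-Dz)-\log(D^{-1}w-z),
$$
and the subtracted terms have no $++$ part and no $--$ part, respectively. The
other factors have to be changed. Multiplying (\ref{ef}) by $z-w$ and reducing
modulo $\hbar$ forces $vv'\equiv r_0^{-2}$, whereas the printed factors give
$vv'\equiv-1$. Our $\beta$ takes into account that $D^{-1}(a_\pm)$ differs
from $(D^{-1}a)_\pm$ in general, and $u_R$, $u_\La$ are then dictated by
(\ref{EF}).

\section{Conclusion}

The curve enters the proof only through the subspace $R$, and we have not used
that $R$ is a ring. Theorem \ref{main} therefore holds for any nonzero formal
differential $\omega$ and any $\pa$-stable Lagrangian subspace
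$R\subset\CC((z))$ which contains $1$ and has a Lagrangian complement
commensurable with $\CC[[z]]$. Like \cite{EPR}, we have considered one marked
point. It would be interesting to apply formula (\ref{move}) to several marked
points and to Lie algebras of higher rank.

\end{document}
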